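\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\ord{\mathrm O}
\def\CS{\mathcal S}
\def\CJ{\mathcal J}
\def\CA{\mathcal A}
\def\CF{\mathcal F}

\begin{document}

\title{Random sequential adsorption of $k$-mers on the fully-connected lattice: extreme value laws for every $k$ and uniform asymptotics of the covering time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n(s,t)$ be the probability that $t$ attempts are needed to deposit $s$ $k$-mers on the fully-connected lattice with $kn$ sites. Its typical fluctuations are known in three separate scaling windows, and in the window of full coverage the limit law has been given explicitly only for $k=1,2$. We evaluate this law for every $k\geq2$ in terms of Gamma functions. We then show that it controls the entire finite-size distribution: a single formula gives $T_n(s,t)$ with relative error $\ord(\ln s/s)$, uniformly over all $n\geq s$ and all $t>s$. The formula covers the three scaling windows, the cross-overs between them and both tails, however far out. Finally, we prove that the extreme value law persists, up to an explicit change of time, in a typical sample with quenched random sticking probabilities. This gives the limit distribution of the number of sites left empty at jamming on a dense random graph or hypergraph.
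\end{abstract}

\section{Introduction}

In {\it random sequential adsorption} (RSA), objects are proposed one after another at random positions. Those which fit are kept for good and the others are discarded~\cite{evans}. On a finite substrate the number of attempts needed to reach a given coverage is random, and its fluctuations become large close to saturation.

The case of monomers, which is the coupon collector's problem, is understood in great detail. Baum and Billingsley~\cite{baum} found the Poisson, Gaussian and Gumbel-type limits. Convergence rates and corrections in each regime are collected in~\cite{posfai}. The point probabilities are proportional to Stirling numbers of the second kind, for which uniform estimates exist~\cite{temme,chelluri}. These estimates rest on the exponential generating function $(\e^z-1)^s/s!$, which is special to $k=1$.

For $k$-mers on the fully-connected lattice, Turban~\cite{turban} obtained a Poisson limit at low coverage and a Gaussian limit at intermediate coverage. Near full coverage he derived a difference-differential equation for the limit density. He found this density for monomers and dimers and left the case $k\geq3$ open.

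In continuous time the model becomes the well-mixed reaction $kA\to0$. For $k=2$ its spectral solution is classical~\cite{mcquarrie}, and Degany, Assaf and Meerson~\cite{degany} recently gave the Laplace transform of the extinction time in Gamma functions, together with its short-time tail and prefactor. General death processes with power-law rates are studied in~\cite{bansaye,sagitov,hathcock}, where limit theorems and large-deviation estimates can be found. To our knowledge, no approximation of the covering time distribution with a small relative error over its whole support is available for any $k\geq2$.

This paper provides such an approximation for all $k\geq2$. Its building block is the extreme value density, which we first determine explicitly. We also extend the extreme value law to substrates with quenched disorder, where jamming can occur. In the language of combinatorics, jamming is the end of the random greedy matching process. Keevash~\cite{keevash} recently proved a law of large numbers for the number of uncovered vertices in hypergraphs with few short cycles. In the dense case considered here this number stays of order one, and we obtain its distribution.

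Section 2 defines the model and states the results. The exact expressions are derived in section 3. Section 4 treats the uniform formula and its consequences, and section 5 the disordered lattice. The conclusion is followed by two appendices containing the error estimates.

\section{Model and main results}

\subsection{Model}

We fix $k\geq2$. The lattice has $N=kn$ sites and is initially empty. An attempt picks a set of $k$ sites uniformly at random and covers it if all these sites are free. Put
\begin{equation}
\lambda(x)=kx(kx-1)\cdots(kx-k+1),\qquad \lambda_m=\lambda(m),\qquad M=\lambda_n .
\end{equation}
When $m$ $k$-mers are missing, an attempt succeeds with probability $\lambda_m/M$. As in~\cite{turban} we write $u=n-s$ and $v=t-s$.

Let $G(a)$ denote a geometric variable on $\{1,2,\ldots\}$ with success probability $a$, and let the $E_m$ be exponential variables with mean one. Terms in the sums below are independent. The covering time and its continuous counterpart are
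\begin{equation}
t_n(s)=\sum_{m=u+1}^nG(\lambda_m/M),\qquad X_u=\sum_{m>u}\frac{E_m}{\lambda_m},
\end{equation}
and $T_n(s,t)=\P[t_n(s)=t]$. We call $f_u$ the density of $X_u$ (it is $\mathfrak T'_u$ in~\cite{turban}) and $F_u$ its distribution function. For $\theta>-\lambda_{u+1}$ set
\begin{equation}
L_u(\theta)=\prod_{m>u}\frac{\lambda_m}{\lambda_m+\theta},\qquad
\mu_u(\theta)=\sum_{m>u}\frac1{\lambda_m+\theta},\qquad
V_u(\theta)=\sum_{m>u}\frac1{(\lambda_m+\theta)^2}.
\label{defL}
\end{equation}
Thus $L_u=\E\,\e^{-\theta X_u}$, $\mu_u=-(\ln L_u)'$ and $V_u=(\ln L_u)''$.

\subsection{Main results}

\begin{itemize}

\item {\bf Theorem 1 (extreme value law).} {\it Let $x_1(\theta),\ldots,x_k(\theta)$ be the roots of $\lambda(x)+\theta=0$. Then
\begin{equation}
L_u(\theta)=A_u\prod_{l=1}^k\Gamma\big(u+1-x_l(\theta)\big),\qquad
A_u=\frac{k^{ku+1/2}}{(2\pi)^{(k-1)/2}(ku)!}.
\label{LG}
\end{equation}
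Let $x_{j,2},\ldots,x_{j,k}$ be the roots of $\lambda(x)=\lambda_j$ other than $x=j$. For $\tau>0$,
\begin{equation}
f_u(\tau)=\sum_{j>u}c_{u,j}\,\e^{-\lambda_j\tau},\qquad
c_{u,j}=A_u\frac{(-1)^{j-u-1}\lambda'(j)}{(j-u-1)!}\prod_{l=2}^k\Gamma(u+1-x_{j,l}).
\label{fu}
\end{equation}
For fixed $u$, uniformly when $\tau=t/M+\mu_n(0)$ stays in a compact subset of $(0,\infty)$,
\begin{equation}
M\,T_n(n-u,t)=f_u(\tau)-\frac1{2M}\frac{d^2}{d\tau^2}\big[\tau f_u(\tau)\big]+\ord(n^{1-2k}).
\label{corr}
\end{equation}}

\item {\bf Theorem 2 (uniform asymptotics).} {\it There are constants $C$ and $s_0$, depending only on $k$, such that the following holds for all $n\geq s\geq s_0$ and all integers $t>s$. Let $\theta>-\lambda_{u+1}$ be the unique solution of
\begin{equation}
t=\sum_{m=u+1}^n\frac{M+\theta}{\lambda_m+\theta}.
\label{saddle}
\end{equation}
Put $\tau=\mu_u(\theta)$ and $S(v)=\sqrt{2\pi v}\,v^v\e^{-v}/v!$. Then
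\begin{equation}
T_n(s,t)=S(v)\left[\frac{V_u}{V_u-V_n-t/(M+\theta)^2}\right]^{1/2}
\frac{(1+\theta/M)^{t-1}\e^{-\theta\tau}}{M\,L_n}\,f_u(\tau)\,(1+R),
\label{unif}
\end{equation}
where $L_n$, $V_u$ and $V_n$ are evaluated at $\theta$, and $|R|\leq C\ln s/s$.}

All the functions in \eqref{unif} are explicit by Theorem 1. The only point of the support left out is $t=s$, where $T_n(s,s)=(kn)!/[(ku)!\,M^s]$ exactly.

\item {\bf Theorem 3 (quenched disorder).} {\it Give each set $\gamma$ of $k$ sites a frozen sticking probability $\omega_\gamma\in[0,1]$, so that an attempt on a free set $\gamma$ succeeds with probability $\omega_\gamma$. Let the $\omega_\gamma$ be independent, with a common law that does not depend on $n$ and has mean $\overline\omega>0$. For fixed $u$ and $0<\tau\leq\infty$,
\begin{equation}
\P\big[t_n(n-u)<M\tau\,\big|\,\omega\big]\longrightarrow F_u\big(h(\tau)\big),\qquad
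h(\tau)=-\frac1{k!}\ln\E\,\e^{-k!\,\omega_\gamma\tau},
\label{quenched}
\end{equation}
in probability as $n\to\infty$. Here $h(\infty)$ is the limit of $h$, and $t_n(s)=\infty$ if the system jams with fewer than $s$ $k$-mers.}

\end{itemize}

\section{Exact results}

\subsection{Laplace transform}

We use the classical identity~\cite{ww}
\[
\prod_{m>u}\prod_{l=1}^k\frac{m-\alpha_l}{m-\beta_l}=\prod_{l=1}^k\frac{\Gamma(u+1-\beta_l)}{\Gamma(u+1-\alpha_l)},\qquad\text{valid when }\sum_l\alpha_l=\sum_l\beta_l .
\]
One has $\lambda_m+\theta=k^k\prod_l[m-x_l(\theta)]$. Since $k\geq2$, the sum of the roots equals $(k-1)/2$ whatever $\theta$. We may therefore take $\alpha_l=(l-1)/k$ and $\beta_l=x_l(\theta)$. By Gauss's multiplication formula $\prod_l\Gamma(u+1-\alpha_l)=1/A_u$, which proves \eqref{LG}.

According to \eqref{defL}, the residue of $L_u$ at $\theta=-\lambda_j$ is
\begin{equation}
c_{u,j}=\lambda_j\prod_{m>u,\ m\neq j}\left(1-\frac{\lambda_j}{\lambda_m}\right)^{-1}.
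\label{cprod}
\end{equation}
Near this point one root is $j-(\theta+\lambda_j)/\lambda'(j)+\cdots$, and its Gamma function has a simple pole. The other factors in \eqref{LG} are regular, because $\lambda'>0$ on $[1,\infty)$. This gives the value of $c_{u,j}$ announced in \eqref{fu}.

These coefficients grow at most polynomially. Indeed $\lambda(x)/x^2$ increases for $x\geq1$, so that $|1-\lambda_j/\lambda_m|\geq|1-j^2/m^2|$. The sine product gives $\prod_{m\geq1,\,m\neq j}|1-j^2/m^2|=1/2$. Hence
\begin{equation}
|c_{u,j}|\leq2\lambda_j\,j^{2u}.
\label{cbound}
\end{equation}

\subsection{Finite-size distribution and its limit}

Partial fractions give, as in section 3.2 of~\cite{turban} and with $0^0=1$,
\[
M\,T_n(s,t)=\sum_{j=u+1}^n\lambda_j\left(1-\frac{\lambda_j}M\right)^{t-1}\prod_{u<m\leq n,\ m\neq j}\left(1-\frac{\lambda_j}{\lambda_m}\right)^{-1}.
\]
With \eqref{cprod} and \eqref{LG} the products can be evaluated for every $k$:
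\begin{equation}
\begin{split}
M\,T_n(s,t)&=\sum_{j=u+1}^nc_{u,j}\,r_{n,j}\left(1-\frac{\lambda_j}M\right)^{t-1},\\
r_{n,j}&=\prod_{m>n}\left(1-\frac{\lambda_j}{\lambda_m}\right)=\Big[A_n\,(n-j)!\prod_{l=2}^k\Gamma(n+1-x_{j,l})\Big]^{-1}.
\end{split}
\label{finite}
\end{equation}

In the same way, $X_u-X_n$ has the density $\sum_{j=u+1}^nc_{u,j}r_{n,j}\e^{-\lambda_j\tau}$. Here $0<r_{n,j}\leq1$ and $r_{n,j}\to1$. By \eqref{cbound} this density converges to the series in \eqref{fu}, locally uniformly for $\tau>0$. Since $X_n\to0$ almost surely, the series is the density of $X_u$.

For $j>u+1$, equation \eqref{cprod} gives $(\lambda_{u+1}-\lambda_j)c_{u,j}=\lambda_{u+1}c_{u+1,j}$. Thus \eqref{fu} solves the difference-differential equation of~\cite{turban}, $f_u'=\lambda_{u+1}(f_{u+1}-f_u)$.

It remains to prove \eqref{corr}. As $\mu_n(0)=\ord(n^{1-k})$, the ratio $t/M$ is bounded away from zero. By \eqref{cbound} and $\lambda_j\geq j^2$, the terms with $j>\ln n$ contribute less than any negative power of $n$, in \eqref{finite} as well as in $f_u$, $f_u'$ and $f_u''$. For $j\leq\ln n$ one has $\ln r_{n,j}=-\lambda_j\mu_n(0)+\ord(\lambda_j^2n^{1-2k})$, so that
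\[
r_{n,j}\left(1-\frac{\lambda_j}M\right)^{t-1}=\e^{-\lambda_j\tau}\left[1+\frac{\lambda_j}M-\frac{\tau\lambda_j^2}{2M}+\ord(\lambda_j^4n^{1-2k})\right].
\]
Summing over $j$ gives \eqref{corr} and completes the proof of Theorem 1.

\subsection{Explicit expressions for dimers and trimers}

For $k=2$ the second root is $x_{j,2}=1/2-j$. Then
\[
c_{u,u+1+i}=(-1)^i\,\frac{(4u+4i+3)(4u+2i+1)!!}{(2u)!\,(2i)!!},
\]
in agreement with~\cite{turban}.

For $k=3$ the two other roots are $(1-j)/2\pm\ii\beta_j$, with $\beta_j=\frac16\sqrt{27j^2-18j-1}$. Therefore
\begin{equation}
c_{u,j}=(-1)^{j-u-1}\,\frac{3^{3u+3/2}(27j^2-18j+2)}{2\pi\,(3u)!\,(j-u-1)!}\left|\Gamma\Big(u+\frac{j+1}2+\ii\beta_j\Big)\right|^2 .
\end{equation}
The real part of the argument is an integer or a half-integer, so every coefficient is elementary. For example, at full coverage,
\[
f_0(\tau)=\frac{11\sqrt6}{2\sinh(\pi\sqrt2/3)}\,\e^{-6\tau}-\frac{740}{\sqrt3\cosh(\pi\sqrt{71}/6)}\,\e^{-120\tau}+\cdots
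\]

\section{Uniform asymptotics and scaling limits}

\subsection{Derivation of the uniform formula}

We tilt the distribution exponentially so that $t$ becomes its mean. The tilted law need not be close to a Gaussian, so we compare it with the tilted law of $X_u$. Saddle-point approximations with a non-Gaussian reference law are used in statistics~\cite{wood}, and a Stirling-type factor plays a similar role to $S(v)$ in~\cite{temme}. The work here lies in obtaining an error bound that is uniform in all the parameters.

For $s\geq2$ the right-hand side of \eqref{saddle} decreases strictly from $\infty$ to $s$, so $\theta$ exists and is unique. Define
\begin{equation}
a_i=\frac{\lambda_{u+1+i}+\theta}{M+\theta}\quad(i\geq0),\qquad
Y_d=\sum_{i=0}^{s-1}G(a_i),\qquad Y_c=\sum_{i\geq0}\frac{E_i}{a_i}.
\label{ai}
\end{equation}
The sequence $a_i$ increases and $a_{s-1}=1$. The means are $\E Y_d=t$ and $\E Y_c=(M+\theta)\tau$. The variances are
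\begin{equation}
\sigma_d^2=\sum_{i<s}\frac{1-a_i}{a_i^2}=(M+\theta)^2(V_u-V_n)-t,\qquad
\sigma_c^2=\sum_{i\geq0}\frac1{a_i^2}=(M+\theta)^2V_u .
\end{equation}
Let $\kappa_d=\sigma_d\,\P[Y_d=t]$, and let $\kappa_c$ be $\sigma_c$ times the density of $Y_c$ at its mean.

With $p=\lambda_m/M$ and $a=(\lambda_m+\theta)/(M+\theta)$, one has
\[
p(1-p)^{l-1}=\frac{\lambda_m}{\lambda_m+\theta}\,(1+\theta/M)^l\,a(1-a)^{l-1}.
\]
This identity and its analogue for exponential densities lead to the exact relations
\begin{equation}
T_n(s,t)=\left(1+\frac\theta M\right)^t\frac{L_u(\theta)}{L_n(\theta)}\,\frac{\kappa_d}{\sigma_d},\qquad
f_u(\tau)=\e^{\theta\tau}L_u(\theta)\,\frac{\kappa_c}{\sqrt{V_u(\theta)}} .
\label{tilt}
\end{equation}
Their ratio is \eqref{unif}, with $S(v)(1+R)=\kappa_d/\kappa_c$. In appendix B we prove that, uniformly in $n$ and $t$,
\begin{equation}
\kappa_d=S(v)\,\kappa_c+\ord(\ln s/s).
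\label{key}
\end{equation}

The density of $Y_c$ is log-concave, being a limit of convolutions of log-concave densities. On the line, the value of such a density at its mean is at least $1/\e$ times its maximum~\cite{fradelizi}. The maximum of any density with variance $\sigma^2$ is at least $1/(\sqrt{12}\,\sigma)$. Hence $\kappa_c\geq1/(\e\sqrt{12})$. Since $0.9<S(v)<1$, Theorem 2 follows from \eqref{key}.

\subsection{The three scaling windows}

The number of waiting times that contribute significantly to the tilted variance is measured by the positive solution $K$ of
\begin{equation}
\lambda(u+1+K)=2\lambda_{u+1}+\theta .
\label{K}
\end{equation}
Appendix B also shows that
\begin{equation}
\kappa_c=(2\pi)^{-1/2}+\ord(1/K),\qquad K\geq1 .
\label{gauss}
\end{equation}
For large $K$, Theorem 2 therefore simplifies to
\begin{equation}
T_n(s,t)=\frac{S(v)}{\sqrt{2\pi}\,\sigma_d}\,z^{-v}\prod_{m=u+1}^n\frac{1-q_m}{1-zq_m}\left[1+\ord\Big(\frac1K+\frac{\ln s}s\Big)\right],
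\label{simple}
\end{equation}
where $z=M/(M+\theta)$ and $q_m=1-\lambda_m/M$.

The limits of~\cite{turban} are special cases. When $s/n^{1/2}\to y>0$ with $v$ fixed, one has $\sum q_m\to\nu=ky^2/2$, $z\to v/\nu$ and $\sigma_d^2\to v$, and \eqref{simple} tends to the Poisson weight $\nu^v\e^{-\nu}/v!$. When $s/n\to x\in(0,1)$ and $t$ is within $\ord(n^{1/2})$ of its mean, $\ln z=\ord(n^{-1/2})$, and expanding the logarithm of \eqref{simple} to second order gives the Gaussian. In both cases $K$ is of order $n$. When $u$ is fixed and $t/M$ has a positive limit, $\theta$ converges and \eqref{unif} reduces to $f_u(\tau)/M$.

\subsection{Tails of the extreme value law}

Let $u$ be fixed. At long times $f_u(\tau)\sim c_{u,u+1}\e^{-\lambda_{u+1}\tau}$, with the amplitude given by \eqref{fu}. For short times put
\[
\alpha=\frac\pi{k\sin(\pi/k)},\qquad\Theta=\Big(\frac\alpha{k\tau}\Big)^{k/(k-1)} .
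\]
We claim that, as $\tau\to0$,
\begin{equation}
f_u(\tau)=\frac{k\,\Theta^{u+1}\,\e^{-(k-1)\tau\Theta}}{(ku)!\sqrt{(k-1)\alpha}}\left[1+\ord\big(\tau^{1/(k-1)}\big)\right],\qquad F_u(\tau)\sim\frac{f_u(\tau)}\Theta .
\label{short}
\end{equation}

Let $\theta\to\infty$ in a narrow sector around the positive axis and write $\rho=\theta^{1/k}/k$. With $\overline x=(k-1)/(2k)$ one has $\lambda(x)=k^k(x-\overline x)^k+\ord(|x|^{k-2})$. The roots thus satisfy
\[
\overline x-x_l(\theta)=\rho\,\e^{\ii\vartheta_l}+\delta_l,\qquad\vartheta_l=\frac{\pi(2l-k-1)}k,\qquad\delta_l=\ord(1/|\rho|),\qquad\sum_l\delta_l=0 .
\]
Apply Stirling's formula to \eqref{LG}, using $\sum_l\e^{\ii\vartheta_l}=\sum_l\vartheta_l=0$ and $\sum_l\ii\vartheta_l\e^{\ii\vartheta_l}=-\pi/\sin(\pi/k)$. The result is
\begin{equation}
L_u(\theta)=\frac{\sqrt{2\pi}}{(ku)!}\,\theta^{u+1/(2k)}\,\e^{-\alpha\theta^{1/k}}\left[1+\ord(|\theta|^{-1/k})\right].
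\label{Las}
\end{equation}
By Cauchy's estimates the logarithm of \eqref{Las} can be differentiated. With the same relative error, this gives $\mu_u=(\alpha/k)\theta^{1/k-1}$ and $V_u=(k-1)\alpha k^{-2}\theta^{1/k-2}$.

The solution of $\mu_u(\theta)=\tau$ is therefore $\theta=\Theta[1+\ord(\Theta^{-1/k})]$, and $K$ is of order $\Theta^{1/k}$. Since $\Theta$ is the stationary point of $\theta\tau-\alpha\theta^{1/k}$, replacing $\theta$ by $\Theta$ changes this exponent by $\ord(\Theta^{-1/k})$. The first part of \eqref{short} now follows from \eqref{tilt} and \eqref{gauss}. The second follows by integration, because the derivative of $-(k-1)\tau\Theta$ with respect to $\tau$ is $\Theta$.

For $k=2$ and $u=0$, the density of $T=2X_0$ is thus asymptotic to $\pi^{3/2}\e^{-\pi^2/(8T)}/(2\sqrt2\,T^2)$, which is the result of~\cite{degany}. Estimates of the type \eqref{short} belong to the theory of small deviations of positive series; see~\cite{dunker} for a general method.

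\subsection{Saturation in a linear time}

Theorem 2 also describes events far outside the scaling windows. As an example, take $u$ fixed and $w=t/n$ in a compact subset of $(1,\infty)$, whereas the typical time is of order $n^k$. Define $\zeta>0$, $J$ and $g$ by
\[
w=\int_0^1\frac{1+\zeta}{y^k+\zeta}\,dy,\qquad J=\int_0^1\ln\Big(1+\frac\zeta{y^k}\Big)dy,\qquad g=\int_0^1\frac{(1+\zeta)(1-y^k)}{(y^k+\zeta)^2}\,dy .
\]
Riemann sums give $\theta/M=\zeta+\ord(1/n)$ and $\sigma_d^2=ng+\ord(1)$, while $K$ is of order $n$. The factor $(1+\theta/M)^tL_u/L_n$ in \eqref{tilt} is stationary in $\theta$, so it can be evaluated at $M\zeta$ with relative error $\ord(1/n)$. The Euler--Maclaurin formula gives
\[
-\ln L_n(M\zeta)=(n-\overline x)\int_1^\infty\ln(1+\zeta y^{-k})\,dy-\tfrac12\ln(1+\zeta)+\ord(1/n).
\]
In \eqref{Las} one has $\alpha(M\zeta)^{1/k}=(n-\overline x)\int_0^\infty\ln(1+\zeta y^{-k})\,dy+\ord(1/n)$. Altogether,
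\begin{equation}
T_n(n-u,t)=\sqrt{\frac k{(1+\zeta)g}}\;\zeta^{u+1/(2k)}\,\frac{(kn)^{ku}}{(ku)!}\,(1+\zeta)^t\,\e^{-(n-\overline x)J}\left[1+\ord\Big(\frac{\ln n}n\Big)\right].
\end{equation}

\section{Quenched disorder}

We prove Theorem 3 by passing to continuous time. Each $k$-set $\gamma$ receives attempts according to an independent Poisson process of rate $k!$, so the total rate is $M$. Each attempt carries an independent uniform mark in $[0,1]$, and is called sticky if the mark is below $\omega_\gamma$. Let $\chi$ be the indicator that at least $n-u$ $k$-mers are adsorbed by time $\tau$, and put $Q_\tau(\omega)=\E[\chi\,|\,\omega]$.

\subsection{Mean value}

As is usual for greedy matchings~\cite{keevash}, the process can be described by priorities. The set $\gamma$ is covered by a $k$-mer if and only if it is free at the time $\tau_\gamma$ of its first sticky attempt. After averaging over $\omega$, the $\tau_\gamma$ are independent, with $\P[\tau_\gamma>\tau]=\e^{-k!\,h(\tau)}$.

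The function $h$ is continuous and strictly increasing. The averaged process is therefore the process without disorder, read at time $h(\tau)$. Consequently
\begin{equation}
\E\,Q_\tau=\P[X_u-X_n\leq h(\tau)]\longrightarrow F_u(h(\tau)),\qquad0<\tau\leq\infty .
\label{annealed}
\end{equation}

\subsection{Variance}

Fix $\tau<\infty$. We use the Hoeffding decomposition $Q_\tau=\sum_\CS Q_\CS$, indexed by the families $\CS$ of $k$-sets. The term $Q_\CS$ depends only on the $\omega_\gamma$ with $\gamma\in\CS$ and has zero mean in each of them. Put $Q^{(d)}=\sum_{|\CS|=d}Q_\CS$. In the $L^2$ norm, $\operatorname{Var}Q_\tau=\sum_{d\geq1}\|Q^{(d)}\|^2$.

For small $d$ we adapt the revealment argument of Schramm and Steif~\cite{schramm}. Run the process up to time $\tau$, reading $\omega_\gamma$ only when $\gamma$ is first attempted while free. Let $\CJ$ be the family of sets read. Given the past, each reading produces an adsorption with probability $\overline\omega$. There are at most $n$ adsorptions, so $\E|\CJ|\leq n/\overline\omega$. By symmetry,
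\[
\delta=\P[\gamma\in\CJ]\leq\frac n{\overline\omega\binom Nk}\longrightarrow0 .
\]

Let $\CF$ be the $\sigma$-field generated by the attempts, their marks and the values read. It determines $\chi$. Given $\CF$, the unread $\omega_\gamma$ are still independent, with their original law. Thus the terms of $Q^{(d)}$ with $\CS\cap\CJ=\emptyset$ are conditionally centred, and orthogonal to each other and to the remaining terms. It follows that
\[
\E\big[(Q^{(d)})^2\,\big|\,\CF\big]\geq\E\big[Q^{(d)}\,\big|\,\CF\big]^2+\sum_{|\CS|=d,\ \CS\cap\CJ=\emptyset}\|Q_\CS\|^2 .
\]
Since $\P[\CS\cap\CJ\neq\emptyset]\leq d\delta$, averaging gives $\|\E[Q^{(d)}|\CF]\|^2\leq d\delta\|Q^{(d)}\|^2$. On the other hand $\|Q^{(d)}\|^2=\E[\chi Q^{(d)}]\leq\|\E[Q^{(d)}|\CF]\|$. Hence $\|Q^{(d)}\|^2\leq d\delta$.

For large $d$, let $\CA$ be the family of sets attempted by time $\tau$. It is independent of $\omega$, and $\P[\CS\subset\CA]=r^{|\CS|}$ with $r=1-\e^{-k!\tau}<1$. The function $Q^\CA=\E[\chi\,|\,\CA,\omega]$ involves only the $\omega_\gamma$ with $\gamma\in\CA$, so $Q_\CS=\E_\CA[\mathbf 1_{\CS\subset\CA}\,Q^\CA_\CS]$. The Cauchy--Schwarz inequality gives $\|Q_\CS\|^2\leq r^{|\CS|}\,\E_\CA\|Q^\CA_\CS\|^2$, and moreover $\sum_\CS\|Q^\CA_\CS\|^2\leq1$.

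Combining the two bounds, $\operatorname{Var}Q_\tau\leq\ell^2\delta+r^\ell$ for every integer $\ell\geq1$. The variance therefore tends to zero, and $Q_\tau\to F_u(h(\tau))$ in probability.

This extends to $\tau=\infty$. Indeed $Q_\infty\geq Q_\tau$, and by \eqref{annealed} the limit of $\E[Q_\infty-Q_\tau]$ is arbitrarily small for large $\tau$.

Finally, the number of attempts made by time $\tau$ is Poisson with mean $M\tau$. For finite $\tau$ and $0<\epsilon<\tau$, the left-hand side of \eqref{quenched} thus lies between $Q_{\tau-\epsilon}-o(1)$ and $Q_{\tau+\epsilon}+o(1)$. For $\tau=\infty$ it equals $Q_\infty$. The continuity of $F_u\circ h$ completes the proof.

\subsection{Jamming on a diluted lattice}

Let $\omega_\gamma=1$ with probability $p\in(0,1)$ and $\omega_\gamma=0$ otherwise. The substrate is then the Erd\H os--R\'enyi $k$-uniform hypergraph, and $h(\infty)=-\ln(1-p)/k!$. Theorems 1 and 3 give, in probability,
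\begin{equation}
\P[\text{at most $ku$ sites are empty at jamming}\,|\,\omega]\longrightarrow1-\sum_{j>u}\frac{c_{u,j}}{\lambda_j}\,(1-p)^{\binom{kj}k}.
\end{equation}
For instance, dimers cover a typical random graph completely with limiting probability
\[
1-\tfrac32(1-p)+\tfrac78(1-p)^6-\tfrac{11}{16}(1-p)^{15}+\cdots
\]
By \eqref{short}, this behaves as $\sqrt{8/\pi}\,\exp[-\pi^2/(8|\ln(1-p)|)]$ when $p\to0$.

\section{Conclusion}

We have obtained the extreme value density of the covering time for every $k\geq2$, with its finite-size correction and both tails. This answers the question left open in~\cite{turban}.

The same density, evaluated at a time fixed by a saddle-point equation, gives the finite-size distribution over its whole support with relative error $\ord(\ln s/s)$. No relation between the size, the coverage and the time has to be assumed. The density also governs typical samples with independent random sticking probabilities, and through them the jamming statistics on dense random hypergraphs.

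Our constants depend on $k$, and we have not shown that the logarithm in the error term is necessary. The extension of Theorem 3 to correlated disorder, or to deterministic dense substrates, remains open.

\appendix

\section{Comparison of characteristic functions}

In both appendices, the positive constants $c$ and $C$ and those implied by $\ord$ and $\asymp$ depend only on $k$.

Let $Y$ be $Y_c$, $Y_d$, a Poisson variable with mean $v$, or a Gaussian variable. Let $\phi=\e^\psi$ be the characteristic function of $(Y-\E Y)/\sigma$, where $\sigma^2$ is the variance. Differentiating twice gives Kolmogorov's representation $\psi''(y)=-\E\,\e^{\ii yZ}$ with $Z\geq0$. For the Gaussian $Z=0$, and for the Poisson variable $Z=v^{-1/2}$. In the other two cases
\begin{align*}
Z_c&=\frac{E+E'}{a_I\sigma_c},&\P[I=i]&=b_i=\frac1{a_i^2\sigma_c^2}\quad(i\geq0),\\
Z_d&=\frac{G(a_I)+G'(a_I)-1}{\sigma_d},&\P[I=i]&=b_i=\frac{1-a_i}{a_i^2\sigma_d^2}\quad(0\leq i<s),
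\end{align*}
where $E$ is exponential with mean one and the primes denote independent copies.

Take two such variables, couple $Z_1$ and $Z_2$ in any way, and put
\[
d_p=\E|Z_1^p-Z_2^p|\quad(p=1,2),\qquad\Delta=d_2+d_1(\E Z_1+\E Z_2).
\]
From $\psi(y)=-y^2\int_0^1(1-r)\,\E\,\e^{\ii ryZ}dr$ and $|\cos x-\cos x'|\leq|x^2-x'^2|/2$ we get
\[
|\mathrm{Re}(\psi_1-\psi_2)|\leq d_2y^4,\qquad|\mathrm{Im}(\psi_1-\psi_2)|\leq d_1|y|^3,\qquad|\mathrm{Im}\,\psi_j|\leq|y|^3\,\E Z_j .
\]
Since $\mathrm{Re}\,\phi=\e^{\mathrm{Re}\,\psi}\cos(\mathrm{Im}\,\psi)$, it follows that
\begin{align}
|\phi_1-\phi_2|&\leq(d_1|y|^3+d_2y^4)\max(|\phi_1|,|\phi_2|),\label{A1}\\
|\mathrm{Re}(\phi_1-\phi_2)|&\leq\Delta\,(y^4+y^6)\max(|\phi_1|,|\phi_2|).\label{A2}
\end{align}
Only the real parts enter the inversion formulas at the mean:
\begin{equation}
\kappa_c=\frac1{2\pi}\int_{\mathbb R}\mathrm{Re}\,\phi_c\,dy,\qquad\kappa_d=\frac1{2\pi}\int_{|y|\leq\pi\sigma_d}\mathrm{Re}\,\phi_d\,dy .
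\label{A3}
\end{equation}
The corresponding values are $(2\pi)^{-1/2}$ for the Gaussian and $S(v)(2\pi)^{-1/2}$ for the Poisson variable, whose range of integration is $|y|\leq\pi\sqrt v$.

On these ranges we need the bound
\begin{equation}
|\phi(y)|\leq C(1+|y|)^{-8}.
\label{A4}
\end{equation}
It holds in the Gaussian and Poisson cases, where $|\phi|\leq\e^{-2y^2/\pi^2}$. For $Y_c$ and $Y_d$ it holds as soon as $\sum_{i\geq7}b_i\geq c$. Indeed
\[
|\phi_c|^{-2}=\prod_i(1+b_iy^2),\qquad|\phi_d|^{-2}=\prod_i\left[1+4b_i\sigma_d^2\sin^2\frac y{2\sigma_d}\right],
\]
and both are at least $\prod_i(1+4b_iy^2/\pi^2)$. Since the $b_i$ decrease, their eighth elementary symmetric function is at least $(\sum_{i\geq7}b_i)^8/8!$. This gives \eqref{A4}.

\section{Proof of \eqref{key} and \eqref{gauss}}

Write $a_i=a_0+D(i)$, where $D(x)=[\lambda(u+1+x)-\lambda_{u+1}]/(M+\theta)$. This polynomial has degree $k$, non-negative coefficients and no constant term. Hence
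\begin{equation}
\frac{x'}x\leq\frac{D(x')}{D(x)}\leq\Big(\frac{x'}x\Big)^k,\qquad0<x\leq x' .
\label{B1}
\end{equation}
By \eqref{K}, $D(K)=a_0$. Put $q=1-a_0=D(s-1)$. For $i<s$, \eqref{B1} gives $1-a_i\geq q[1-i/(s-1)]$, so that
\begin{equation}
v=\sum_{i<s}\frac{1-a_i}{a_i}\geq\frac{qs}2 .
\label{B2}
\end{equation}
In particular $S(v)=1+\ord(1/s)$ whenever $a_0\leq1/2$.

Let $K_0=2^{1/k}-1$ and suppose that $K\geq K_0$. By \eqref{B1},
\begin{equation}
a_i\geq a_0\max(1,i/K)\quad\text{for all }i,\qquad a_i\leq Ca_0\quad\text{for }i\leq K+7 .
\label{B3}
\end{equation}
Thus $\sigma_c^2\asymp K/a_0^2\asymp\sum_{i\geq7}a_i^{-2}$. It follows that $\phi_c$ satisfies \eqref{A4} and that $\E Z_c^p=\ord(K^{-p/2})$ for $p=1,2$. Comparing $Y_c$ with a Gaussian gives $\Delta=\ord(1/K)$, and \eqref{gauss} follows from \eqref{A2}--\eqref{A4}. Since $\kappa_c$ and $K$ do not involve $n$, this holds for every $u$ and $\theta$ with $K\geq K_0$.

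To prove \eqref{key} we take $s$ large and distinguish three ranges of $K$. The constant $\epsilon=\epsilon(k)\in(0,1)$ is fixed in the first of them.

\subsection{The range $K_0\leq K\leq\epsilon s$}

Put $\eta=(K/s)\ln(\e s/K)$. From \eqref{B3} and $a_{s-1}=1$ we get $a_0\leq K/(s-1)$ and
\begin{equation}
\sigma_c^2-\sigma_d^2=\sum_{i<s}\frac1{a_i}+\sum_{i\geq s}\frac1{a_i^2}\leq C\frac K{a_0}\ln\frac{\e s}K+C\frac{K^2}{a_0^2s}\leq C\eta\,\sigma_c^2 .
\label{B4}
\end{equation}
Choose $\epsilon$ so small that $a_0\leq1/2$ and that this difference is at most half of $\sum_{i\geq7}a_i^{-2}$. Then $\sigma_d\asymp\sigma_c$, and $\phi_d$ also satisfies \eqref{A4}.

The unnormalized weights of the index $I$ are termwise smaller for $Z_d$ than for $Z_c$. By \eqref{B4}, the two indices can therefore be coupled so that they differ with probability $\ord(\eta)$. Independently of the indices, take $E$ and $E'$, set $G(a)=\lceil E/|\ln(1-a)|\rceil$, and define $G'$ from $E'$ in the same way. Since $1/a-1\leq1/|\ln(1-a)|\leq1/a$, we have $|G(a)-E/a|\leq1+E$.

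With $W=1+E+E'$, both $Z_c$ and $Z_d$ are at most $CWK^{-1/2}$. When the indices agree,
\[
|Z_d-Z_c|\leq CW\big(\eta K^{-1/2}+1/\sigma_c\big)\leq CW\eta K^{-1/2}.
\]
Therefore
\begin{equation}
d_p=\ord(\eta K^{-p/2}),\qquad\Delta=\ord(\eta/K)=\ord(\ln s/s).
\label{B5}
\end{equation}
Now \eqref{A2}--\eqref{A4} give $|\kappa_d-\kappa_c|\leq C\Delta+C\sigma_d^{-7}$. As $\sigma_d^2\geq cs^2/K\geq cs$ and $S(v)=1+\ord(1/s)$, this proves \eqref{key}.

Note for later use that \eqref{A4}, \eqref{B4} and \eqref{B5} do not require $\E Y_d$ to be an integer.

\subsection{The range $K>\epsilon s$}

By \eqref{B1}, $1=a_{s-1}\leq a_0(1+\epsilon^{-k})$, so $a_0\geq c$. For $i<s$, \eqref{B2} gives $1-a_i\leq q\leq2v/s$. Also
\[
v\leq\sigma_d^2\leq v/a_0=v[1+\ord(q)].
\]
All the discrete weights $b_i$ are thus $\ord(1/s)$, and $\phi_d$ satisfies \eqref{A4}.

We compare $Y_d$ with a Poisson variable of mean $v$. The variable $\Lambda=G(a_I)+G'(a_I)-1$ satisfies $\Lambda\geq1$ and $\E(\Lambda^2-1)=\ord(q)$. Hence $d_p=\ord(qv^{-p/2})$ and $\Delta=\ord(q/v)=\ord(1/s)$.

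The two ranges of integration differ by a set of length $\ord(q\sqrt v)$, on which $|\phi_d|\leq Cv^{-4}$. Since $v\geq1$, this set also contributes $\ord(q/v)$. We conclude that $\kappa_d=S(v)(2\pi)^{-1/2}+\ord(1/s)$. Together with \eqref{gauss}, this gives \eqref{key}.

\subsection{The range $K<K_0$}

Here the slowest waiting time may dominate and \eqref{A4} may fail, so we treat this waiting time exactly. Since $K<1$, \eqref{B1} gives $D(i)\geq ia_0$, that is $a_i\geq(i+1)a_0$. Consequently
\begin{equation}
a_0\leq\frac1s,\qquad a_0t=\sum_{i<s}\frac{a_0}{a_i}=\ord(\ln s),\qquad\sum_{i\geq s}\frac{a_0^2}{a_i^2}\leq\frac1s .
\label{B6}
\end{equation}
With $\sigma_c\geq1/a_0$ and the identity in \eqref{B4}, this gives $\sigma_d/\sigma_c=1+\ord(\ln s/s)$. Moreover $a_0\sigma_c\leq C$ and $S(v)=1+\ord(1/s)$.

Let $\tilde a_i=D(i+1)/q$. This is the sequence \eqref{ai} for the parameters $u+1$, $s-1$ and $\theta=-\lambda_{u+1}$. A tilde marks the quantities built from it. The number $\tilde K$ solves $D(1+\tilde K)=2D(1)$, so $K_0\leq\tilde K\leq1$ by \eqref{B1}. The estimates of the first range therefore apply to $\tilde Y_c$ and $\tilde Y_d$, with $\eta=\ord(\ln s/s)$. In particular
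\begin{equation}
\tilde\sigma_d/\tilde\sigma_c=1+\ord(\ln s/s),\qquad\tilde\sigma_c\geq1/\tilde a_0\geq s-1 .
\label{B7}
\end{equation}

Let $H_c$ and $H_d$ be the distribution functions of the standardized $\tilde Y_c$ and $\tilde Y_d$. Since $|\tilde\psi_c''|\leq1$, we have $|\tilde\phi_c'(y)|\leq|y\,\tilde\phi_c(y)|$. Fourier inversion and \eqref{A4} then give $H_c'(\xi)\leq C/(1+|\xi|)$. Esseen's smoothing inequality~\cite{feller}, with \eqref{A1} and \eqref{B5}, gives
\begin{equation}
\sup|H_d-H_c|\leq C\int_{|y|\leq\pi\tilde\sigma_d}\frac{|\tilde\phi_d-\tilde\phi_c|}{|y|}\,dy+\frac{C\sup H_c'}{\tilde\sigma_d}=\ord(\ln s/s).
\label{B8}
\end{equation}

Now condition on the terms $i\geq1$ in $Y_c$ and $Y_d$. If their sum is $y$, the term $i=0$ contributes a weight proportional to $\e^{a_0y}$ in the first case and to $q^{-y}$ in the second. These weights turn the two sums into $\tilde Y_c/q$ and $\tilde Y_d$. Writing $m=\E Y_c=t+\sum_{i\geq s}1/a_i$, we obtain exactly
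\begin{align*}
\kappa_c&=a_0\sigma_cB_cH_c(\xi_c),&B_c&=\e^{-a_0m}\prod_{i\geq1}\frac{a_i}{D(i)},&\xi_c&=\frac{qm-\E\tilde Y_c}{\tilde\sigma_c},\\
\kappa_d&=a_0\sigma_dB_dH_d(\xi_d),&B_d&=q^{t-1}\prod_{i=1}^{s-1}\frac{a_i}{D(i)},&\xi_d&=\frac{t-1-\E\tilde Y_d}{\tilde\sigma_d}.
\end{align*}

We compare the factors in turn. First,
\[
\ln B_c\leq-1+\sum_{i\geq1}\frac{a_0^2}{a_iD(i)}\leq-1+\sum_{i\geq1}\frac1{i(i+1)}=0,
\]
and \eqref{B6} gives
\[
\frac{B_d}{B_c}=(1-a_0)^{t-1}\e^{a_0t}\prod_{i\geq s}\Big(1-\frac{a_0}{a_i}\Big)\e^{a_0/a_i}=1+\ord(\ln s/s).
\]
Next, $a_i\geq D(i)\geq qi/s$ for $i\geq s$, so that
\[
\tilde\sigma_d\,\xi_d-\tilde\sigma_c\,\xi_c=a_0t-1+q\sum_{i\geq s}\frac{a_0}{a_iD(i)}=\ord(\ln s).
\]
By \eqref{B7}, $\xi_d-\xi_c=\ord[(1+|\xi_c|)\ln s/s]$. The bound on $H_c'$ and \eqref{B8} now give $H_d(\xi_d)=H_c(\xi_c)+\ord(\ln s/s)$. Hence $\kappa_d=\kappa_c+\ord(\ln s/s)$, and \eqref{key} holds in all three ranges.

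\begin{thebibliography}{99}

\bibitem{evans} Evans J W 1993 Random and cooperative sequential adsorption {\it Rev. Mod. Phys.} {\bf 65} 1281

\bibitem{baum} Baum L E and Billingsley P 1965 Asymptotic distributions for the coupon collector's problem {\it Ann. Math. Stat.} {\bf 36} 1835

\bibitem{posfai} P\'osfai A 2010 Approximation theorems related to the coupon collector's problem, PhD thesis, University of Szeged, arXiv:1006.3531

\bibitem{temme} Temme N M 1993 Asymptotic estimates of Stirling numbers {\it Stud. Appl. Math.} {\bf 89} 233

\bibitem{chelluri} Chelluri R, Richmond L B and Temme N M 1999 Asymptotic estimates for generalized Stirling numbers, CWI Report MAS-R9923

\bibitem{turban} Turban L 2019 Random sequential adsorption of $k$-mers on the fully-connected lattice: probability distributions of the covering time and extreme value statistics, arXiv:1908.00940

\bibitem{mcquarrie} McQuarrie D A, Jachimowski C J and Russell M E 1964 Kinetics of small systems II {\it J. Chem. Phys.} {\bf 40} 2914

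\bibitem{degany} Degany R, Assaf M and Meerson B 2026 Short-time statistics of extinction and blowup in reaction kinetics, arXiv:2601.04924

\bibitem{bansaye} Bansaye V, M\'el\'eard S and Richard M 2013 How do birth and death processes come down from infinity? arXiv:1310.7402

\bibitem{sagitov} Sagitov S and France T 2017 Limit theorems for pure death processes coming down from infinity {\it J. Appl. Probab.} {\bf 54} 720

\bibitem{hathcock} Hathcock D and Strogatz S H 2021 Asymptotic absorption-time distributions in extinction-prone Markov processes, arXiv:2103.08522

\bibitem{keevash} Keevash P 2026 The terminal leave in random greedy hypergraph matching, arXiv:2610.20414

\bibitem{ww} Whittaker E T and Watson G N 1927 {\it A Course of Modern Analysis} 4th edn (Cambridge University Press) section 12.13

\bibitem{wood} Wood A T A, Booth J G and Butler R W 1993 Saddlepoint approximations to the CDF of some statistics with nonnormal limit distributions {\it J. Am. Stat. Assoc.} {\bf 88} 680

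\bibitem{fradelizi} Fradelizi M 1997 Sections of convex bodies through their centroid {\it Arch. Math.} {\bf 69} 515

\bibitem{dunker} Dunker T, Lifshits M A and Linde W 1998 Small deviation probabilities of sums of independent random variables, in {\it High Dimensional Probability} (Basel: Birkh\"auser) p 59

\bibitem{schramm} Schramm O and Steif J E 2010 Quantitative noise sensitivity and exceptional times for percolation {\it Ann. Math.} {\bf 171} 619

\bibitem{feller} Feller W 1971 {\it An Introduction to Probability Theory and Its Applications} vol 2, 2nd edn (New York: Wiley) section XVI.3

\end{thebibliography}

\end{document}
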